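\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\JR}{\mathrm{JR}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{The subfields of towers of nested square roots through discriminants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By computing a discriminant in two ways, we give a short proof of the theorem of Vidaux and Videla that lists the subfields of totally real towers of nested square roots. We also recover their result on the Julia Robinson numbers of these fields. Neither the classification of quartic Galois groups nor Siegel's theorem is needed.
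\end{abstract}

\section{Introduction}

In 1959, Julia Robinson \cite[Problem 5]{Rob59} asked about the intervals that contain infinitely many complete sets of conjugate integers of a totally real field $K$. For $0<t\le+\infty$, let $\Ocal_t$ be the set of algebraic integers of $K$ whose conjugates all belong to $(0,t)$. In the terminology of \cite{VV15}, the \emph{$\JR$-number} of $K$ is $\inf\{t\colon \Ocal_t\textrm{ is infinite}\}$, and her problem reads as follows.

\begin{question}\label{jr}
Is this infimum always a minimum?
\end{question}

Vidaux and Videla \cite{VV15} proposed towers of nested square roots as a test case. With Castillo \cite{CVV20}, they showed that for many of these fields the $\JR$-number is finite and is not a minimum equal to $4$. In \cite{VV26}, they extended this to all the towers but two, by finding all their subfields. Using other constructions, Gillibert and Ranieri \cite{GR19} obtained $\JR$-numbers in $(4,+\infty)$, and Okazaki \cite{Ok26} has recently answered Question \ref{jr} in the negative.

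The purpose of this paper is to give a simpler proof of the two main theorems of \cite{VV26}. Numbered references to that work, and comparisons with it, concern its arXiv version.

The fields are defined as follows. Start from integers $\nu\ge2$ and $x_0\ge0$, and let $x_{n+1}=x_{n+1}^{\nu,x_0}$ be either of the square roots of $\nu+x_n$. Put $K_n^{\nu,x_0}=\Q(x_n)$ and $K^{\nu,x_0}=\bigcup_nK_n^{\nu,x_0}$. We write $(\nu,x_0)\in\Omega$ when $K_n^{\nu,x_0}$ is totally real of degree $2^n$ for all $n$.

\begin{theorem}[{\cite[Thm. 1.3]{VV26}}]\label{mainJR}
If $(\nu,x_0)\in\Omega\setminus\{(2,0),(2,1)\}$, then either the $\JR$-number of $K^{\nu,x_0}$ lies in $(4,+\infty)$, or it equals $4$ and is not a minimum.
\end{theorem}

\begin{theorem}[{\cite[Thm. 1.4]{VV26}}]\label{main}
Let $(\nu,x_0)\in\Omega$ and $u_0=\nu^2-\nu$.
\begin{enumerate}
\item When $u_0-x_0$ is not a square, every proper subfield of $K^{\nu,x_0}$ is one of the $K_n^{\nu,x_0}$.
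\item When $u_0-x_0=a^2$ and $\nu\ge3$, there are exactly two further proper subfields, namely the quadratic subfields $\Q(\sqrt{2(\nu\pm a)})$ of $K_2^{\nu,x_0}$. Infinitely many pairs of $\Omega$ are of this kind.
\item We have $K^{2,1}_{n+1}=K^{2,0}_n(\sqrt3)\ne K^{2,0}_n$ for $n\ge0$, and $K^{2,1}=K^{2,0}(\sqrt3)\ne K^{2,0}$. The proper subfields of $K^{2,1}$ are $\Q$, $K^{2,0}$ and, for each $n\ge1$, three distinct fields of degree $2^n$:
$$
K^{2,0}_n,\qquad M_n=\Q(\sqrt3\,x^{2,0}_n),\qquad K^{2,1}_n.
$$
The inclusions between subfields of finite degree are those generated by Figure \ref{fig}, and $K^{2,0}$ contains no $M_n$ or $K_n^{2,1}$ with $n\ge1$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{corAb}
If $(\nu,x_0)\in\Omega\setminus\{(2,0),(2,1)\}$, then every subfield of $K^{\nu,x_0}$ which is abelian over $\Q$ has finite degree. In particular, $K^{2,0}\nsubseteq K^{\nu,x_0}$.
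\end{corollary}

Let us deduce Theorem \ref{mainJR} at once. As in \cite[Section 2]{CVV20}, we use Kronecker's theorem \cite{Kr57}: an algebraic integer with all its conjugates in $[-2,2]$ equals $\zeta+\zeta^{-1}$ for some root of unity $\zeta$.

\begin{proof}[Proof of Theorem \ref{mainJR}]
Kronecker's theorem, applied to $x-2$ for $x\in\Ocal_4$, shows that $\Q(\Ocal_4)$ is abelian. By Corollary \ref{corAb}, it has finite degree. The minimal polynomials of the elements of $\Ocal_4$ thus have bounded degree and bounded integer coefficients, so $\Ocal_4$ is finite.

Let $r$ be a conjugate of $x_n$, with $n\ge1$. Then so is $-r$, and both $\nu+r$ and $\nu-r$ are squares of conjugates of $x_{n+1}$, hence are positive. So $\Ocal_{2\nu}$ contains the infinitely many numbers $\nu+x_n$. The $\JR$-number therefore lies in $[4,2\nu]$, and it is not a minimum if it is $4$.
\end{proof}

The proof of Theorem \ref{main} in \cite{VV26} starts from a criterion, obtained with the theory of $2$-groups, which detects an additional subfield by a Klein extension inside the tower. The criterion is then applied through the classification of quartic Galois groups. It does not say what the additional subfields are when there are some. Item 2 is therefore proved by a second argument, which combines a Diophantine computation in degree $8$, Siegel's theorem on integral points, and a case analysis on the least degree of an unexpected subfield.

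We replace all of these steps by one observation (Theorem \ref{thmMax}): \emph{in a tower of quadratic extensions, a level whose discriminant is not a square has only one maximal subfield}. It assumes nothing about the subfields of the lower levels, so it handles items 1 and 2 together. Two ingredients of the argument come from \cite{VV26}. One is to adjoin to a maximal subfield the first level that it misses, as in the proof of \cite[Thm. 2.4]{VV26}, whose idea is credited there to Gillibert and Ranieri. The other is the fact that certain integers are not squares (Lemma \ref{lemNotSq}). We prove everything that we take from that paper.

Section \ref{secMax} contains the observation, and Section \ref{secNot} the notation. Items 1 and 2 are proved in Section \ref{secDisc}, and item 3 in Section \ref{secTwo}. In Section \ref{secAb} we prove Corollary \ref{corAb}, with a comparison of consecutive squares at the point where \cite{VV26} appeals again to Siegel's theorem.

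\begin{figure}[htp]
\centering
\begin{tikzpicture}
\node (b) at (0,0) {$K^{2,0}_{n-1}$};
\node (l) at (-2,1.2) {$K^{2,0}_n$};
\node (m) at (0,1.2) {$M_n$};
\node (r) at (2,1.2) {$K^{2,1}_n$};
\node (t) at (0,2.4) {$K^{2,1}_{n+1}$};
\draw (b)--(l); \draw (b)--(m); \draw (b)--(r);
\draw (l)--(t); \draw (m)--(t); \draw (r)--(t);
\end{tikzpicture}
\caption{The $n$-th piece ($n\ge1$) of the lattice for $K^{2,1}$. Each edge has degree $2$.}\label{fig}
\end{figure}

\section{Maximal subfields in $2$-towers}\label{secMax}

For non-zero rationals $r$ and $s$, write $r\sim s$ if $r/s$ is a square in $\Q$. For a number field $F$ with $\Q$-basis $(e_i)$, let $\disc F=\det(\Tr_{F/\Q}(e_ie_j))$. This rational number is non-zero, and up to $\sim$ it does not depend on the basis. The following formula is classical.

\begin{lemma}\label{lemDisc}
If $F=E(y)$ is a quadratic extension of a number field $E$ and $y^2\in E$, then $\disc F\sim N_{E/\Q}(y^2)$.
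\end{lemma}
\begin{proof}
Let $(e_i)$ be a basis of $E$, let $T=(\Tr_{E/\Q}(e_ie_j))$, and let $C$ be the matrix of multiplication by $y^2$ on $E$. The map $\Tr_{F/\Q}$ equals $2\Tr_{E/\Q}$ on $E$ and vanishes on $yE$. In the basis of $F$ formed by the $e_i$ and the $ye_i$, the trace matrix is therefore block diagonal, with blocks $2T$ and $2TC$. Its determinant is $\det(2T)^2N_{E/\Q}(y^2)$.
\end{proof}

\begin{theorem}\label{thmMax}
Let $\Q=F_0\subset F_1\subset\dots\subset F_n$, with $n\ge1$, be a $2$-tower, that is, a chain of quadratic extensions. If $\disc F_n$ is not a square, then every proper subfield of $F_n$ is contained in $F_{n-1}$.
\end{theorem}
\begin{proof}
Let $L$ be a maximal proper subfield of $F_n$, and let $m\le n-1$ be the largest index with $F_m\subseteq L$. Write $F_{m+1}=F_m(y)$ with $y^2\in F_m$. Then $L(y)$ is quadratic over $L$, and it equals $F_n$ by maximality. Hence $[L:F_m]=2^{n-1-m}$, and Lemma \ref{lemDisc} gives
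$$
\disc F_n\sim N_{L/\Q}(y^2)=N_{F_m/\Q}(y^2)^{2^{n-1-m}}.
$$
As this is not a square, $m=n-1$ and $L=F_{n-1}$.
\end{proof}

\section{Notation and first facts}\label{secNot}

\begin{notation}
We omit the superscript $\nu,x_0$ when the pair is clear.
\begin{enumerate}
\item $f(X)=X^2-\nu$, and $f^n$ is the $n$-th iterate of $f$.
\item $P_n(X)=f^n(X)-x_0$. It is monic of degree $2^n$ and vanishes at $x_n$, so it is the minimal polynomial of $x_n$ when $(\nu,x_0)\in\Omega$.
\item $u_n=f^{n+1}(-\nu)$, so that $u_0=\nu^2-\nu$ and $u_{n+1}=u_n^2-\nu$.
\item $D=\nu+x_0=x_1^2$.
\end{enumerate}
\end{notation}

If $\nu=2$, then $u_n=2$ for all $n$. If $\nu\ge3$, then $u_0>\nu$ and $f(t)>t$ for $t\ge\nu$, so $(u_n)$ is strictly increasing.

\begin{lemma}\label{lemD}
If $(\nu,x_0)\in\Omega$, then $0<D<\nu^2$. In particular, $\nu=2$ forces $x_0\in\{0,1\}$.
\end{lemma}
\begin{proof}
Some embedding of $K_2$ sends $x_1$ to $-\sqrt D$, and so $x_2^2$ to $\nu-\sqrt D$. It is real, so $\sqrt D\le\nu$. Equality is excluded since $x_1\notin\Q$.
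\end{proof}

The next lemma is a special case of results of \cite{VV15}, where Eisenstein's criterion is used in the same way.

\begin{lemma}\label{lemEx}
The set $\Omega$ contains $(2,0)$, and it contains $(\nu,\nu-1)$ for every even $\nu\ge2$.
\end{lemma}
\begin{proof}
Since $\sqrt{2\nu}\le\nu$, the complex preimages under $f$ of a point of $[-\nu,\nu]$ lie in $[-\nu,\nu]$. For our pairs, all the roots of $P_n$ are therefore real.

Let $n\ge1$. For $(2,0)$, we have $P_n(X)\equiv X^{2^n}\pmod 2$ and $P_n(0)=\pm2$. For $(\nu,\nu-1)$, we have $P_n(X+1)\equiv X^{2^n}\pmod2$. Moreover $f(t)\equiv1-\nu\pmod4$ for odd $t$, so $P_n(1)\equiv2-2\nu\equiv2\pmod4$. In both cases $P_n$ is irreducible by Eisenstein's criterion.
\end{proof}

\section{Discriminants within the tower}\label{secDisc}

Fix $(\nu,x_0)\in\Omega$. The norm computation below is standard in the study of iterated quadratic polynomials; see \cite{St92} and \cite[Lemma 4.1]{VV26}.

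\begin{lemma}\label{lemDiscK}
For $n\ge0$, we have $\disc K_{n+2}\sim u_n-x_0$.
\end{lemma}
\begin{proof}
By Lemma \ref{lemDisc}, and because $P_{n+1}$ has even degree,
\[
\disc K_{n+2}\sim N_{K_{n+1}/\Q}(\nu+x_{n+1})=P_{n+1}(-\nu)=u_n-x_0.\qedhere
\]
\end{proof}

\begin{lemma}[{\cite[Lemma 4.5]{VV26}}]\label{lemNotSq}
If $(\nu,x_0)\ne(2,1)$ and $n\ge1$, then $u_n-x_0$ is not a square.
\end{lemma}
\begin{proof}
For $(2,0)$ this number is $2$. Otherwise $\nu\ge3$, and Lemma \ref{lemD} gives $0<D<\nu^2<2u_0-1\le2u_{n-1}-1$. So $u_n-x_0=u_{n-1}^2-D$ lies strictly between $(u_{n-1}-1)^2$ and $u_{n-1}^2$.
\end{proof}

\begin{proof}[Proof of items 1 and 2 of Theorem \ref{main}]
Neither item concerns $(2,1)$, for which $u_0-x_0=1$. By the two lemmas and Theorem \ref{thmMax},
\begin{equation}\label{eqGen}
\Q(\alpha)=K_n\quad\textrm{for all $n\ge3$ and all $\alpha\in K_n\setminus K_{n-1}$.}
\end{equation}
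Let $L$ be a subfield of $K$ not contained in $K_2$, and consider the $n\ge3$ for which $L$ meets $K_n\setminus K_{n-1}$. By \eqref{eqGen}, $L$ contains $K_n$ for each of them. If there are infinitely many, then $L=K$. Otherwise $L=K_n$ for the largest one. It remains to find the subfields of $K_2$.

If $u_0-x_0\sim\disc K_2$ is not a square, then by Theorem \ref{thmMax} they are $K_0$, $K_1$ and $K_2$.

If $u_0-x_0=a^2$, put $y_\pm=x_2\pm a/x_2$. From $x_2^2=\nu+x_1$ and $a^2=\nu^2-x_1^2$ we get $(a/x_2)^2=\nu-x_1$, hence
$$
y_\pm^2=2(\nu\pm a),\qquad y_++y_-=2x_2,\qquad y_+y_-=2x_1.
$$
So the quartic field $K_2=\Q(y_+,y_-)$ is biquadratic, and its three quadratic subfields are $\Q(y_+)$, $\Q(y_-)$ and $\Q(y_+y_-)=K_1$.

Finally, the pairs $(\nu,\nu-1)$ with $\nu\ge4$ even lie in $\Omega$ by Lemma \ref{lemEx}, and they satisfy $u_0-x_0=(\nu-1)^2$.
\end{proof}

\section{Case $(\nu,x_0)=(2,1)$}\label{secTwo}

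Here $x_n$, $K_n$ and $K$ refer to the pair $(2,1)$, and we write $c_n$, $F_n$ and $F$ for the same objects attached to $(2,0)$. Both pairs are in $\Omega$ by Lemma \ref{lemEx}. By item 1, the subfields of $F$ are $F$ and the $F_n$. Since $F_1=\Q(\sqrt2)$, it follows that $\sqrt3\notin F$. As in \cite[Section 6]{VV26}, we begin with roots of unity.

\begin{lemma}\label{lemCyc}
The extension $K/\Q$ is abelian, and $K_{n+1}=F_n(\sqrt3)$ for $n\ge0$. Hence $K=F(\sqrt3)$.
\end{lemma}
\begin{proof}
Write $x_{n+1}=z+z^{-1}$ with $z\in\C$. Since $f(z+z^{-1})=z^2+z^{-2}$, we have $z^{2^n}+z^{-2^n}=x_1=\pm\sqrt3$, so $z^{2^n}$ is a root of unity of order $12$. Thus $K_{n+1}\subseteq\Q(z)$ is abelian. It contains $w=x_{n+1}^3-3x_{n+1}=z^3+z^{-3}$, and $f^n(w)=0$ because $z^{3\cdot2^n}=\pm i$. So $c_n$ is a conjugate of $w$, and it lies in $K_{n+1}$. Therefore $F_n(\sqrt3)\subseteq K_{n+1}$, and both fields have degree $2^{n+1}$.
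\end{proof}

\begin{proof}[Proof of item 3 of Theorem \ref{main}]
Let $n\ge1$. As $(\sqrt3c_n)^2=3(2+c_{n-1})$, we have $M_n=F_{n-1}(\sqrt3c_n)$. So $F_n$, $M_n$ and $K_n$ are the three intermediate fields of the biquadratic extension $K_{n+1}=F_{n-1}(c_n,\sqrt3)$ of $F_{n-1}$. This gives Figure \ref{fig}. For $1\le m<n$, each of $K_m$ and $M_m$ generates $K_n$ over $F_{n-1}$, so neither lies in $F_n$ or in $M_n$. As $n$ can be arbitrarily large, neither lies in $F$. This rules out any further inclusion.

Now let $L$ be any subfield of $K$, and let $E=L\cap F$. Since $K/\Q$ is abelian, $L$ is stable under the non-trivial automorphism of $K/F$, so
$$
L=E\oplus(L\cap\sqrt3F).
$$
If the second summand is zero, then $L$ is $F$ or some $F_n$. Otherwise, pick a non-zero element $\sqrt3y$ in it. Then $y^2\in E$, and dividing by $\sqrt3y$ maps the second summand into $E$, so $L=E(\sqrt3y)$.

If $y\in E$, then $L=E(\sqrt3)$ is $K$ or some $K_n$. If not, $E(y)/E$ is a quadratic extension inside $F$, so it is $F_n/F_{n-1}$ for some $n\ge1$. Its non-trivial automorphism changes the sign of both $y$ and $c_n$. Hence $y/c_n\in E$, and $L=F_{n-1}(\sqrt3c_n)=M_n$.
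\end{proof}

\section{Towers that are not abelian}\label{secAb}

Let $(\nu,x_0)\in\Omega$ with $\nu\ge3$. In \cite[Lemma 4.10]{VV26}, the product in the next lemma is viewed as a cubic in $u_{n+1}$, which leads to an elliptic curve. As a polynomial in $u_n$ it is monic of even degree, and the simplest case of Runge's method \cite{Ru87} applies.

\begin{lemma}\label{lemRunge}
For $n$ large enough, $(u_{n+1}-x_0)(u_{n+2}-x_0)$ is not a square.
\end{lemma}
\begin{proof}
With $u=u_n$, four times this product is
$$
4(u^2-D)\bigl((u^2-\nu)^2-D\bigr)=A^2+B,
$$
where
$$
A=2u^3-(D+2\nu)u,\qquad B=D(4\nu-4-D)u^2-4D(\nu^2-D).
$$
As a polynomial in $u$, $B$ has degree at most $2$, and its constant term is non-zero by Lemma \ref{lemD}. Since $u_n\to+\infty$, for large $n$ we have $0<|B|<2A-1$. Then $A^2+B$ lies strictly between $(A-1)^2$ and $(A+1)^2$, and it differs from $A^2$.
\end{proof}

The following proposition is also covered by the work of Andrews and Petsche \cite{AP20} on abelian dynamical Galois groups, which we do not use.

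\begin{proposition}\label{propAb}
The extension $K/\Q$ is not abelian.
\end{proposition}
\begin{proof}
Suppose that it is. By \eqref{eqGen}, $K_2$ is the only maximal subfield of $K_3$. So the abelian group $\Gal(K_3/\Q)$, of order $8$, has only one subgroup of order $2$, and is cyclic. Thus $K_2$ is not biquadratic, and by Theorem \ref{main} the only quadratic subfield of $K$ is $K_1$.

A Galois number field contains the square roots $\pm\det(\sigma_i(e_j))$ of its discriminant, where the $\sigma_i$ are its automorphisms and $(e_j)$ is a basis. By Lemmas \ref{lemDiscK} and \ref{lemNotSq}, we get $\Q(\sqrt{u_n-x_0})=K_1$ for all $n\ge1$. The product of any two of these $u_n-x_0$ is then a square, contrary to Lemma \ref{lemRunge}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corAb}]
We have $\nu\ge3$ by Lemma \ref{lemD}. An abelian subfield of $K$ is proper by Proposition \ref{propAb}, so it has finite degree by Theorem \ref{main}. The field $K^{2,0}$ has infinite degree and is abelian by Lemma \ref{lemCyc}, so it is not contained in $K$.
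\end{proof}

\end{document}
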